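\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathsf{e}}
\newcommand{\eb}{\bar{\mathsf{e}}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\kc}{\mathbf{k}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
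\newtheorem{assu}{Assumption}
\newtheorem{remark}{Remark}

\title[Modulation equation on $\R^2$ and $\R^3$]{Modulation Equation for the Swift--Hohenberg equation on $\R^2$ and $\R^3$ with space-time white noise -- Renormalised Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near the onset of a roll pattern, the amplitude of the rolls in a system with thermal noise is expected to solve a Ginzburg--Landau equation driven by space-time white noise. So far this has been proved only in one space dimension. In two and three dimensions the amplitude equation is singular, and the available results require a periodic domain and noise that is regular in space.

We prove the approximation for the anisotropic Swift--Hohenberg equation with space-time white noise on the whole of $\R^2$ and $\R^3$. After an explicit shift of the bifurcation parameter, the amplitude converges at an algebraic rate to the solution of the renormalised Ginzburg--Landau equation, that is, to the complex dynamical $\Phi^4_d$ model. The main obstacle is that the stochastic terms are unbounded in space, while the equation has no maximum principle. We obtain bounds by comparing with the deterministic amplitude equation on short time steps.
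\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the validity of stochastic modulation equations in two and three space dimensions. When an extended system loses stability to a roll pattern, the slowly varying amplitude of the rolls obeys a Ginzburg--Landau equation. In the physics literature thermal fluctuations enter this equation as space-time white noise \cite{Gra74}. On the line this is a theorem. In higher dimensions it has remained open, and the statement itself needs correcting, since the Ginzburg--Landau equation with white noise makes sense only after renormalisation.

Our model is the anisotropic Swift--Hohenberg equation
\begin{equation}\label{e:SH}
\partial_t u=-(1+\partial_{x_1}^2+\vartheta\Delta_\perp)^2u+4\Delta_\perp u+\eps^2\nu_\eps u-u^3+\eps^{2-d/2}\xi
\end{equation}
for $x=(x_1,x_\perp)\in\R^d$, where $\xi$ is space-time white noise. Up to a scaling of $x_\perp$, the case $\vartheta=0$ is the model for electroconvection considered in \cite{FGST}. The case $\vartheta>0$ is the isotropic equation with an additional transverse diffusion of arbitrary strength. We treat $d=2$ with $\vartheta\ge0$ and $d=3$ with $\vartheta>0$. For $d=3$ and $\vartheta=0$ already the linear part of \eqref{e:SH} has no function-valued solution.

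The critical wave vectors are $\pm e_1$, which suggests the ansatz
\[
u(t,x)\approx\eps A(\eps^2t,\eps x)e^{ix_1}+c.c.
\]
Our main result, Theorem~\ref{thm:main}, justifies it on the time scale $\eps^{-2}$, with an algebraic rate. The amplitude solves the renormalised equation
\begin{equation}\label{e:AE}
\partial_TA=4\Delta A+(\nu+\infty)A-3|A|^2A+\eta\qquad\text{on }\R^d,
\end{equation}
where $\eta$ is complex space-time white noise. Equation \eqref{e:SH} needs no renormalisation. In it, the infinite constant corresponds to a small shift of the bifurcation parameter:
\begin{equation}\label{e:shift}
\eps^2\nu_\eps=
\begin{cases}
\frac{3}{8\pi}\eps^2|\log\eps|+\cO(\eps^2),&d=2,\\[2pt]
C_\vartheta\,\eps+\cO(\eps^2|\log\eps|),&d=3,
\end{cases}
\end{equation}
with $C_\vartheta>0$. The exact value is given in \eqref{e:const}. The shift is much larger than the width $\eps^2$ of the parameter window described by \eqref{e:AE}.

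\subsection{Previous results}

The deterministic approximation goes back to Collet \& Eckmann \cite{CE90} and Kirrmann, Schneider \& Mielke \cite{KSM92}. For $d=1$, Bl\"omker, Hairer \& Pavliotis \cite{BHP05} derived the stochastic amplitude equation on intervals of length $\cO(\eps^{-1})$. Bianchi \& Bl\"omker \cite{BB16} treated the linear equation on the whole line, and Bianchi, Bl\"omker \& Schneider \cite{BBS19} the nonlinear one.

For $d=2$, Fukuizumi, Gao, Schneider \& Takahashi \cite{FGST} constructed solutions on a torus and gave numerical evidence for the approximation. The strongest rigorous result in higher dimensions that we know of is due to Logioti \& Schneider \cite{LS26}. It holds on periodic domains of length $\cO(\eps^{-1})$, for noise with summable Fourier coefficients. This excludes white noise.

The solution theory for singular equations like \eqref{e:AE} on a torus is due to Da~Prato \& Debussche \cite{DPD03} for $d=2$, and to Hairer \cite{Hai14} and Catellier \& Chouk \cite{CC18} for $d=3$. See \cite{HIN17} for the complex equation and \cite{HRW12} for what happens without renormalisation. For the real equation on the whole space see \cite{MW17a,GH19,MoW20,DHYZ}. Hairer \& Xu \cite{HX18} and Furlan \& Gubinelli \cite{FG19} obtained $\Phi^4_3$ as a scaling limit of reaction-diffusion equations. They work on a torus, and their instability is at wave number zero.

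\subsection{One dimension vs higher dimensions}

We build on the idea of \cite{BB16}. The real noise is constructed from a fixed complex noise by a projection onto half of Fourier space. The two linear evolutions are then compared through their Fourier kernels, in weighted supremum norms. Applying such a projection to the full equation, we turn \eqref{e:SH} exactly into a cubic equation for a complex amplitude, with rapidly oscillating coefficients. Three difficulties remain.

\begin{itemize}
\item \emph{Singular products.} The limit is a distribution. We use the paracontrolled calculus of \cite{GIP15,CC18,MW17b}, and treat the oscillating coefficients as part of the stochastic data.
\item \emph{Resonances.} Two oscillating terms can combine into a constant that does not vanish as $\eps\to0$. We show that all such contributions are absorbed by the choice of $\nu_\eps$.
\item \emph{Growth in space.} A large solution is close, for a short time, to a solution of the deterministic Ginzburg--Landau equation, and therefore decreases. This replaces the maximum principle. Related scaling arguments for a priori bounds appear in \cite{MoW20,CG25}. As in \cite{MW17a,DHYZ}, slowly growing bounds are then played against a rapidly decaying weight.
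\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sec:SC} rescales the equation and writes it in the same form as the amplitude equation. Section~\ref{sec:det} contains the deterministic estimates. The main results are stated and proved in Section~\ref{sec:main}. They rely on bounds for Green's functions and for Gaussian polynomials, which are postponed to Sections~\ref{sec:ker} and~\ref{sec:gauss}.

\section{Stochastic convolution}\label{sec:SC}

In this section we couple the two noises, fix the renormalisation constants and identify the terms that have to be compared. The following is assumed throughout.

\begin{assu}\label{a:main}
Either $d=2$ and $\vartheta\ge0$, or $d=3$ and $\vartheta>0$. The number $\nu\in\R$, the time $T_0>0$ and the bounded Lipschitz function $A_0:\R^d\to\C$ are fixed, and $\eps>0$ is sufficiently small.
\end{assu}

\subsection{Notation and definitions}

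We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $D=-i\nabla$, and
\[
w(x)=e^{-\langle x\rangle^{1/2}},\qquad \rho(x)=\langle x\rangle^{-\gamma},
\]
where $\gamma\in(0,1]$ is chosen in Section~\ref{sec:main}. A \emph{weight} is a function $\omega=\langle x\rangle^r$ or $\omega=w\langle x\rangle^r$, with $r$ in a fixed bounded set. It satisfies $\omega(x)\le C\omega(y)e^{2|x-y|^{1/2}}$.

All smooth cut-off functions in Fourier space are of Gevrey order $3/2$, meaning $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^{3/2}$. Their Fourier transforms are then $\cO(e^{-c|x|^{2/3}})$. Let $\Delta_j=\varrho_j(D)$, $j\ge-1$, be radial Littlewood--Paley blocks of this kind. We put
\[
\|f\|_{a,\omega}=\sup_j2^{ja}\|\omega\Delta_jf\|_{L^\infty}\quad(a\ne0),\qquad\|f\|_{0,\omega}=\|\omega f\|_{L^\infty},
\]
and omit the weight $\omega=1$. With $\tilde\Delta_i=\tilde\varrho_i(D)=\sum_{|j-i|\le1}\Delta_j$, a product splits as $fg=f\prec g+f\circ g+g\prec f$, where
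\[
f\prec g=\sum_{i<j-1}\Delta_if\,\Delta_jg,\qquad f\circ g=\sum_i\tilde\Delta_if\,\Delta_ig .
\]
We quote the following estimates from \cite{GIP15}. For weights of the present type see \cite{MW17a,MP19}.

\begin{lemma}\label{lem:para}
One has
\begin{align*}
\|f\prec g\|_{b}&\le C\|f\|_0\|g\|_b&&(b\neq0),\\
\|f\prec g\|_{a+b}&\le C\|f\|_a\|g\|_b&&(a<0,\ a+b\ne0),\\
\|f\circ g\|_{a+b}&\le C\|f\|_a\|g\|_b&&(a+b>0),\\
\|(f\prec g)\circ h-f\,(g\circ h)\|_{b+c}&\le C\|f\|_a\|g\|_b\|h\|_c&&(0<a<1,\ -a<b+c<0).
\end{align*}
Each factor on the right may carry a weight, and the left side then carries their product.
\end{lemma}

\subsection{Rescaling}

The function $v(T,X)=\eps^{-1}u(\eps^{-2}T,\eps^{-1}X)$ solves
\begin{equation}\label{e:v}
\partial_Tv=-\cA v+(1+\nu_\eps)v-v^3+\xi
\end{equation}
with a new space-time white noise $\xi$, where
\[
\cA=1+\eps^{-2}q(\eps D),\qquad q(k)=(1-k_1^2-\vartheta|k_\perp|^2)^2+4|k_\perp|^2 .
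\]
From now on only the slow variables occur, and we call them $t$ and $x$. The carrier wave is $\e(x)=e^{i\kc\cdot x}$ with $\kc=e_1/\eps$. We have $\eb\cA\e=\lambda(D)$, where
\[
\lambda(k)=1+\big(2k_1+\eps k_1^2+\eps\vartheta|k_\perp|^2\big)^2+4|k_\perp|^2 .
\]
Its formal limit is $\lambda'(k)=1+4|k|^2$. A prime will always mark an object belonging to the Ginzburg--Landau equation.

Let $\eta$ be a complex white noise on $\R\times\R^d$, with $\E\,\eta\bar\eta=\delta$ and $\E\,\eta\eta=0$. Let $\Pi$ be the Fourier projection onto $\{k_1>-1/\eps\}$. The next lemma is the $d$-dimensional form of the Rescaling Lemma of \cite{BB16}.

\begin{lemma}\label{lem:res}
The field $\xi=2\Re(\e\,\Pi\eta)$ is a real space-time white noise. The stationary solution of $\partial_tZ=-\cA Z+\xi$ is
\[
Z=2\Re(\e z),\qquad z(t)=\int_{-\infty}^te^{-(t-s)\lambda(D)}\Pi\eta(s)\d s .
\]
\end{lemma}

\begin{proof}
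The field $\e\,\Pi\eta$ is a complex white noise projected onto $\{k_1>0\}$, and its conjugate is one projected onto $\{k_1<0\}$. They are uncorrelated because $\E\,\eta\eta=0$, so their sum has constant spectral density. The formula for $Z$ follows from $\cA\e=\e\lambda(D)$.
\end{proof}

We always use this $\xi$ in \eqref{e:v}. For the amplitude equation, let $\eta_\delta$ be the projection of $\eta$ onto $\{|k|\le1/\delta\}$, put $\eta_0=\eta$, and let $z_\delta$ be the stationary solution of $\partial_tz_\delta=-\lambda'(D)z_\delta+\eta_\delta$. When comparing the two equations we take $\delta\in[\eps/2,\eps]$ and write $z'=z_\delta$. All constants are uniform in this $\delta$.

The zeros $\pm e_1$ of $q$ are non-degenerate, and $q$ grows at least quadratically. Hence
\begin{equation}\label{e:lam}
\lambda(k)\ge c\langle k\rangle^2\quad\text{if }|\eps k+2e_1|\ge\tfrac18,\qquad
|\lambda-\lambda'|(k)\le C\eps|k|^3\quad\text{if }\eps|k|\le1 .
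\end{equation}
Under Assumption~\ref{a:main} the function $q^{-7/8}$ is integrable. Therefore both $z$ and $z'$ satisfy
\begin{equation}\label{e:crude}
\E|z|^2\le C\eps^{-5/4},\qquad
\E|z(t,x)-z(s,y)|^2\le C\eps^{-5/4}\big(|t-s|^{1/8}+|x-y|^{1/4}\big).
\end{equation}
By Kolmogorov's criterion, $\sup_{0\le t\le T_0+1}\|z(t)\|_{1/10,\rho}$ is $\cO(\eps^{-5/8})$ in every $L^p(\Omega)$, and likewise for $z'$.

\subsection{The renormalised equations}

Let $G$ and $G'$ be the Green's functions of $\partial_t+\cA$ and $\partial_t+\lambda'(D)$. Put $\mathsf C(t,x)=\E Z(t,x)Z(0,0)$ and $\mathsf C'(t,x)=\E z_\delta(t,x)\bar z_\delta(0,0)$. All four functions are real and even in $x$. We define
\begin{equation}\label{e:const}
\begin{aligned}
\nu_\eps&=\nu+3c_1-c_2,& c_1&=\mathsf C(0,0),& c_2&=18\int_0^\infty\!\!\int G\,\mathsf C^2\cos(x_1/\eps)\d x\d t,\\
\nu'_\delta&=\nu+3c_1'-c_2',& c_1'&=2\mathsf C'(0,0),& c_2'&=54\int_0^\infty\!\!\int G'\,\mathsf C'^{\,2}\d x\d t .
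\end{aligned}
\end{equation}
From now on $v$ is the solution of \eqref{e:v} with $v(0)=2\Re(\e A_0)$. As usual, the solution of \eqref{e:AE} is understood as the limit for $\delta\to0$ of the solutions of
\begin{equation}\label{e:B}
\partial_tB_\delta=4\Delta B_\delta+\nu_\delta'B_\delta-3|B_\delta|^2B_\delta+\eta_\delta,\qquad B_\delta(0)=A_0 .
\end{equation}
The existence of this limit is part of Theorem~\ref{thm:main}.

Both \eqref{e:v} and \eqref{e:B} are well posed. To see this, write $\cA=1+\eps^{-2}L^2-4\Delta_\perp$ with $L=1+\eps^2(\partial_1^2+\vartheta\Delta_\perp)$. Conjugation by $w^{\pm1}$ changes $L$ by $\eps^2$ times a first order operator with bounded coefficients. Since $|k|^2\le C(1+q(k))$, it follows that, uniformly in $\eps$,
\begin{equation}\label{e:coer}
\langle\cA f,w^2f\rangle_{L^2}\ge\tfrac12\langle\cA(wf),wf\rangle_{L^2}-C\|wf\|_{L^2}^2 .
\end{equation}
The same holds for the real part of the form of $\lambda'(D)$, and the cubic terms are monotone. The theory of monotone operators \cite{Lio69} thus gives, pathwise, unique variational solutions $v-Z$ and $B_\delta-z_\delta$ that are continuous in time with values in $L^2(w^2\mathrm{d}x)$.

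\begin{remark}
We have $c_1=\frac12(2\pi)^{-d}\eps^{2-d}\int(\eps^2+q)^{-1}\d k$. Since $G=-2\partial_t\mathsf C$, we also have $c_2=12\int\mathsf C(0,x)^3\cos(x_1/\eps)\d x$, which is bounded for $d=2$ and $\cO(|\log\eps|)$ for $d=3$. This gives \eqref{e:shift} with $C_\vartheta=\frac3{16\pi^3}\int q^{-1}\d k$.
\end{remark}

\subsection{Semigroups and Green's functions}

For the nonlinear terms we need a smooth version of $\Pi$. Let $\sigma$ be an even real cut-off function, equal to $1$ for $|k|\le\frac14$ and to $0$ for $|k|\ge\frac12$. Put
\[
\fp(k)=\tfrac12\big(1+\sigma(k-e_1)-\sigma(k+e_1)\big),\qquad\tilde\fp(k)=1-\sigma(2(k+e_1)),
\]
and
\[
P=\fp(e_1+\eps D),\qquad K_t=Pe^{-t\lambda(D)},\qquad S_t=\tilde\fp(e_1+\eps D)e^{-t\lambda(D)} .
\]
Since $\tilde\fp\fp=\fp$ and $\fp(k)+\fp(-k)=1$, we have
\begin{equation}\label{e:P}
S_tK_s=K_{t+s},\qquad2\Re\big(\e P(\eb f)\big)=f\quad\text{for real }f .
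\end{equation}
On the Ginzburg--Landau side, $P'=\mathrm{Id}$ and $K'_t=S'_t=e^{-t\lambda'(D)}$.

The next lemma is proved in Section~\ref{sec:ker}. Here and below we use numerical exponents, so that the inequalities are easy to check.

\begin{lemma}\label{lem:ker}
Let $0<t\le1$, and let $H_t$ be one of $K_t$, $S_t$, $t\partial_tK_t$, $t\partial_tS_t$, or its primed version. Uniformly in $\eps$, and with weights as in Lemma~\ref{lem:para},
\begin{align}
\|H_tf\|_b&\le Ct^{-(b-a)/2}\|f\|_a\qquad(a\le b),\label{e:smooth}\\
\|H_t(f\prec g)-f\prec H_tg\|_{1.02}&\le Ct^{-0.9}\|f\|_{0.49}\|g\|_{-1.01}.\label{e:comm}
\end{align}
For $H_t-H_t'$ both bounds hold with the additional factor $(\eps/\sqrt t)^{0.01}$.
\end{lemma}

\subsection{The equation for the amplitude}

For $n=0,\dots,3$ we define fields of symmetric $\R$-multilinear maps on $\C$ by
\[
W_n[y_1,\dots,y_{3-n}]=-\binom3n\,\eb\,\wick{Z^n}\prod_{i=1}^{3-n}(\e y_i+\eb\bar y_i),\qquad Jy=y+\eb^2\bar y .
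\]
The colons denote Wick products. After inserting $Z=\e z+\eb\bar z$, each coefficient is a linear combination of \emph{monomials} $\e^m\,\wick{z^l\bar z^{n-l}}$ of degree $n$. A monomial is called \emph{oscillating} if $m\ne0$.

We obtain $W_n'$ and $J'$ by deleting the oscillating monomials and replacing $z$ by $z'$. Thus $J'=\mathrm{Id}$ and $W_0'[y^3]=-3|y|^2y$, where $[y^3]$ abbreviates $[y,y,y]$. The fields $W_0$ and $J$ are uniformly bounded, and
\begin{equation}\label{e:osc}
\|W_0-W_0'\|_{-0.01}+\|J-J'\|_{-0.01}\le C\eps^{0.01}.
\end{equation}

Let $\cI F(t)=\int_0^\infty K_sF(t-s)\d s$, and put
\[
V=W_2,\qquad Y=\cI W_3,\qquad Qy=\cI(Vy)\quad(y\in\C).
\]
By \eqref{e:P}, $2\Re(\e Qy)$ is the space-time convolution of $G$ with $-3\wick{Z^2}\,2\Re(\e y)$. Moreover $V'y=-6\wick{|z'|^2}y-3z'^2\bar y$. Wick's formula therefore gives
\begin{equation}\label{e:mean}
\E[VQ]=c_2J,\qquad\E[V'Q']=c_2'J'.
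\end{equation}
This is the reason for the choice of $c_2$ and $c_2'$. We further set
\[
\Xi_1=W_1\circ Y,\qquad\Xi_2=V\circ Q-c_2J,\qquad\Xi_3=V\circ Y-c_2Jz .
\]
Paraproducts are taken between real components and contracted like the ordinary product. In $\Xi_1$ we keep all pairs of components.

\begin{defi}
The \emph{data} $\X$ consist of the following components $\tau$, with orders $\alpha_\tau$:
\[
\begin{array}{c|ccccc}
\tau&V&Jz,\ W_1,\ \Xi_3&\Xi_1,\ \Xi_2&Y&Q\\ \hline
\alpha_\tau&-1&-1/2&0&1/2&1
\end{array}
\]
With suprema over times in $[0,T_0+1]$, we put
\[
\|\X\|=\sum_\tau\sup_t\|\tau(t)\|_{\alpha_\tau-0.01,\rho}+\sup_{s\ne t}\frac{\|Y(t)-Y(s)\|_{0,\rho}}{|t-s|^{1/8}} .
\]
The data $\X'$ are defined in the same way from the primed objects.
\end{defi}

We look for $v$ in the form $2\Re(\e(z+U))$ with $U=Y+\phi$. For such a function
\[
\eb\big((1+\nu_\eps)v-v^3\big)=W_3+\cF(\phi),
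\]
where
\[
\cF(\phi)=W_0[U^3]+W_1[U^2]+VU+(1+\nu-c_2)J(z+U).
\]
By \eqref{e:P}, it solves \eqref{e:v} with the correct initial value provided that
\begin{equation}\label{e:phi}
\phi(t)=K_t\phi_{\rm in}+\int_0^tK_{t-s}\cF(\phi)(s)\d s,\qquad\phi_{\rm in}=J\big(A_0-Y(0)-z(0)\big).
\end{equation}
The primed version of \eqref{e:phi} is equation \eqref{e:B} for $B_\delta=z'+Y'+\phi'$. Sorting the terms, we find
\[
\cF(\phi)=W_0[\phi^3]+U\prec V+V\circ\phi-c_2JU+V\prec\phi+g_2[\phi^2]+g_1\phi+g_0
\]
with
\begin{align*}
g_2&=3W_0[Y]+W_1,\qquad g_1=3W_0[Y^2]+2W_1[Y]+(1+\nu)J,\\
g_0&=W_0[Y^3]+W_1[Y^2]+V\prec Y+\Xi_3+(1+\nu)(Jz+JY).
\end{align*}
The resonant part of $W_1[Y]$ is given by $\Xi_1$. For $W_1[Y^2]$ we write $Y^2=2Y\prec Y+Y\circ Y$ and use the last estimate of Lemma~\ref{lem:para} together with $\Xi_1$. If $\|\X\|,\|\X'\|\le N$ and $N\ge2$, we obtain with \eqref{e:osc}
\begin{equation}\label{e:g}
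\|g_i\|_{-0.52,\rho^3}\le N^C,\qquad\|g_i-g_i'\|_{-0.52,\rho^3}\le N^C\big(\eps^{0.01}+\|\X-\X'\|\big).
\end{equation}
The same bounds hold for $\phi_{\rm in}$.

\section{H\"older estimates for localised amplitude equations}\label{sec:det}

This section is deterministic. Every statement about the unprimed system also holds for the primed one, with the same proof. The constants do not depend on $\eps$, $\gamma$ or the parameters $R$, $N$, $M$ introduced below.

The data are unbounded in space, so we first switch them off far from the origin. For $R\ge1$ let $\chi=\chi_1(\cdot/R)$, where $\chi_1$ is smooth, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$. With $f=\chi(Y+\phi)$ we put
\[
\cF_R(\phi)=W_0[\phi^3]+f\prec V+\chi\big(V\circ\phi-c_2Jf+V\prec\phi+g_2[\phi^2]+g_1\phi+g_0\big)
\]
and consider
\begin{equation}\label{e:phiR}
\phi_R(t)=K_t(\chi\phi_{\rm in})+\int_0^tK_{t-s}\cF_R(\phi_R)(s)\d s .
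\end{equation}
By \eqref{e:P} this equation can be restarted at any $t_0>0$, with free term $S_{t-t_0}\phi_R(t_0)$.

For fixed $\eps$ the field $V$ is H\"older continuous, and $V\circ\phi+V\prec\phi=V\phi-\phi\prec V$. Hence $\cF_R$ is a continuous cubic polynomial on $L^\infty$. So bounded solutions exist locally in time, and by Gronwall's lemma they are unique among solutions for which $(t-t_0)^{0.3}\|\phi(t)\|_0$ is bounded. We need bounds that are uniform in $\eps$. Let
\[
N\ge\max\{2,\ R^\gamma,\ \|\X\|,\ \|\X'\|\}.
\]

\subsection{One time step}

Consider a step $[t_0,t_0+h]$ with $t_0\le T_0$ and $h\le1$, and let $t$ denote the time elapsed since $t_0$. We write $\cI_0F(t)=\int_0^tK_{t-s}F(s)\d s$ and
\[
\tn{\phi}_b=\sup_{0<t\le h}\Big(\frac th\Big)^{0.3}\Big(\|\phi(t)\|_0+t^{b/2}\|\phi(t)\|_b+\sup_{0<r\le h-t}\Big(\frac tr\Big)^{1/8}\|\phi(t+r)-\phi(t)\|_0\Big).
\]
By interpolation, these norms increase with $b>0$ up to constants.

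Suppose that $0\le a\le1.01$, $0\le\theta\le0.91$, $\theta+a/2\le1.2$ and $a+b\le1.7$. Then
\begin{equation}\label{e:Sch}
\|F(t)\|_{-a}\le\Lambda\,(h/t)^\theta\ \text{ for all }t\quad\Longrightarrow\quad\tn{\cI_0F}_b\le C\Lambda h^{1-a/2}.
\end{equation}
Indeed, \eqref{e:smooth} gives $\|\cI_0F(t)\|_{\bar b}\le C\Lambda(h/t)^\theta t^{1-(a+\bar b)/2}$ for $\bar b\in\{0,b\}$. This also controls time increments with $r\ge t$. For $r\le t$ we use
\[
\|(K_{s+r}-K_s)F\|_0\le C(r/s)^{1/8}s^{-a/2}\|F\|_{-a},
\]
which follows from the bound on $s\partial_sK_s$. In the same way,
\begin{equation}\label{e:free}
\tn{S_ty}_{1.02}\le C_1\|y\|_0,\qquad\tn{K_ty}_{1.02}\le Ch^{-0.26}\|y\|_{-0.52}.
\end{equation}
These estimates also hold with a weight. For the difference of the unprimed and primed operators they hold with the extra factor $(\eps/\sqrt h)^{0.01}$.

\begin{lemma}\label{lem:step}
There are $c_*\in(0,1)$ and $C_0\ge1$ with the following property. Let $M\ge N^{C_0}$ and $h=c_*M^{-2}$, and suppose that $t_0=0$ or $\|\phi_R(t_0)\|_0\le M$. Then $\phi=\phi_R$ exists on the whole step, $\tn\phi_{0.6}\le CM$, and
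\begin{equation}\label{e:step}
\tn{\phi-S_t\phi_R(t_0)-\cI_0W_0[\phi^3]}_{0.6}\le N^CM^{0.6}.
\end{equation}
For $t_0=0$ the term $S_t\phi_R(t_0)$ is omitted. The exponent $C$ does not depend on $C_0$.
\end{lemma}

\begin{proof}
Every term of $\cF_R$ that contains data also contains $\chi$. We give the data the weight $\rho$, and $\chi$ the compensating negative power of $\rho$. This costs a factor $N^C$, and we do not display these weights.

Following \cite{MW17b}, we seek $\phi=\phi^\flat+\psi$ with
\begin{equation}\label{e:sys}
\phi^\flat=\cI_0(f\prec V),\qquad\psi=S_t\phi_R(t_0)+\cI_0\big(\cF_R(\phi)-f\prec V\big).
\end{equation}
For $t_0=0$ the free term is $K_t(\chi\phi_{\rm in})$. Its norm is at most $N^CM^{0.6}$ by \eqref{e:free}. In $\cF_R$ we replace $V\circ\phi-c_2Jf$ by
\begin{equation}\label{e:reson}
V\circ\psi+V\circ\cR+\big[V\circ(f\prec Q)-(V\circ Q)f\big]+\Xi_2f,\qquad\cR=\cI_0(f\prec V)-f\prec Q .
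\end{equation}
The two expressions agree whenever the first equation in \eqref{e:sys} holds. We apply the contraction principle in the ball
\[
\tn{\phi^\flat}_{0.6}+\tn\psi_{1.02}\le2C_1M .
\]

Put $m(t)=N^CM(h/t)^{0.3}$, where $C$ may grow from line to line. On the ball,
\[
\|f(t)\|_0+t^{0.3}\|f(t)\|_{0.49}+(t/r)^{1/8}\|f(t+r)-f(t)\|_0\le m(t).
\]
Since $\cI_0V(t)=Q(t)-S_tQ(0)$, we have
\begin{align*}
\cR(t)={}&\int_0^t\big[K_{t-s}(f(s)\prec V(s))-f(s)\prec K_{t-s}V(s)\big]\d s\\
&+\int_0^t(f(s)-f(t))\prec K_{t-s}V(s)\d s-f(t)\prec S_tQ(0).
\end{align*}
Lemmas~\ref{lem:para} and~\ref{lem:ker} yield
\begin{align*}
\|\cR(t)\|_{1.02}&\le\int_0^t\big[(t-s)^{-0.9}s^{-0.3}+(t-s)^{-0.89}s^{-1/8}\big]m(s)\d s+t^{-0.015}m(t)\\
&\le t^{-0.2}m(t).
\end{align*}
Also $\|\psi(t)\|_{1.02}\le t^{-0.51}m(t)$. By Lemma~\ref{lem:para}, the expression \eqref{e:reson} is therefore bounded by $t^{-0.51}m(t)$ in $\|\cdot\|_{-0.52}$.

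Using \eqref{e:g} for the remaining terms, we can apply \eqref{e:Sch} with the following parameters:
\[
\begin{array}{l|c|c|c}
F&a&\theta&\Lambda\\ \hline
W_0[\phi^3]&0&0.9&CM^3\\
f\prec V&1.01&0.3&N^CM\\
\chi(V\circ\phi-c_2Jf+V\prec\phi+g_1\phi+g_0)&0.52&0.81&N^CMh^{-0.51}\\
\chi(\phi^2\prec g_2)&0.52&0.6&N^CM^2\\
\chi(g_2\circ\phi^2+g_2\prec\phi^2)&0&0.9&N^CM^2h^{-0.3}
\end{array}
\]
Here $b=0.6$ in the second row and $b=1.02$ in the others.

The first row contributes $Cc_*M$ and has Lipschitz constant $Cc_*$. We fix $c_*$ so that this constant is at most $\frac14$, both in the norm of the ball and in $\tn\cdot_{0.6}$, with or without the weight $w$. Since $h\le M^{-2}$, each other row contributes at most $N^CM^{0.6}$. These rows are affine or quadratic in $(\phi^\flat,\psi)$, and the same estimates give the Lipschitz constant $N^CM^{-0.4}$. For large $C_0$ we thus have a contraction of the ball, with constant $\frac12$. Its fixed point satisfies \eqref{e:step}.
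\end{proof}

\subsection{Global bounds and stability}

The next lemma replaces the maximum principle.

\begin{lemma}\label{lem:glob}
After enlarging $C_0$, suppose that $N^{C_0}\le M\le\eps^{-1/4}$. Then $\phi_R$ exists on $[0,T_0]$, and $\|\phi_R(t)\|_0\le M$ for $h/2\le t\le T_0$.
\end{lemma}

\begin{proof}
We use overlapping steps that start at the multiples of $h/2$. It suffices to show that $\|\phi\|_0\le M$ on the second half of each step. On the first step \eqref{e:step} gives $\tn\phi_{0.6}\le\frac14\tn\phi_{0.6}+N^CM^{0.6}$, which is enough.

On a later step, let $\Phi$ be the bounded solution of
\[
\partial_t\Phi=(4\Delta-1)\Phi-3|\Phi|^2\Phi,\qquad\Phi(0)=\phi_R(t_0).
\]
It is the fixed point of the primed system \eqref{e:sys} with $\chi=0$, so it lies in the same ball. Since $\partial_t|\Phi|^2\le4\Delta|\Phi|^2-6|\Phi|^4$, the maximum principle gives
\[
\|\Phi(t)\|_0\le(1+3c_*)^{-1/2}M\qquad\text{for }t\ge h/2 .
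\]
Up to the error in \eqref{e:step}, the difference $\phi-\Phi$ equals
\[
(S_t-S_t')\Phi(0)+(\cI_0-\cI_0')W_0[\phi^3]+\cI_0'(W_0-W_0')[\phi^3]+\cI_0'\big(W_0'[\phi^3]-W_0'[\Phi^3]\big).
\]
The first two terms are bounded by $C(\eps/\sqrt h)^{0.01}M$. For the third we combine \eqref{e:osc} with $\|\phi^3\|_{0.02}\le CM^3(h/t)^{0.9}t^{-0.01}$, and apply \eqref{e:Sch} with $a=0.01$ and $\theta=0.91$. The last term is at most $\frac14\tn{\phi-\Phi}_{0.6}$. Altogether,
\[
\tn{\phi-\Phi}_{0.6}\le N^CM^{0.6}+C\eps^{0.01}M^{1.03}.
\]
For large $C_0$ and small $\eps$ this is an arbitrarily small fraction of $M$.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose in addition that $N\ge(2R)^\gamma$. Then for $h/2\le t\le T_0$,
\begin{align}
\|\phi_R(t)-\phi_{2R}(t)\|_{0,w}&\le e^{CM^2}e^{-\sqrt R},\label{e:stab1}\\
\|\phi_R(t)-\phi_R'(t)\|_{0,w}&\le e^{CM^2}\big(\eps^{0.01}+\|\X-\X'\|\big).\label{e:stab2}
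\end{align}
\end{lemma}

\begin{proof}
Let $\mathfrak d$ denote the last factor in \eqref{e:stab1} or \eqref{e:stab2}. By Lemma~\ref{lem:glob}, on each step both solutions are fixed points of \eqref{e:sys} in the ball of Lemma~\ref{lem:step}.

Thanks to \eqref{e:reson}, the constants $c_2$ and $c_2'$ enter only through the data, and all estimates in the proof of that lemma are multilinear. We subtract the two systems, exchange one factor at a time, and put the weight $w$ on the factor that is a difference. The differences of $\phi^\flat$ and $\psi$ come with total coefficient at most $\frac12$ and are absorbed. Every other term, apart from the difference of the values at $t_0>0$, is at most $M^C\mathfrak d$:
\begin{itemize}
\item In \eqref{e:stab1} only the cut-off functions differ, and they agree unless $w\le e^{-\sqrt R}$.
\item In \eqref{e:stab2} we use \eqref{e:g} and the last part of Lemma~\ref{lem:ker}. The additional singularity $(t-s)^{-0.005}$ keeps all time integrals finite. The term with $W_0-W_0'$ was bounded in the proof of Lemma~\ref{lem:glob}.
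\end{itemize}
Let $\mathcal E_n$ be the supremum of the weighted difference over the second half of the $n$-th step. We have shown that $\mathcal E_1\le M^C\mathfrak d$ and $\mathcal E_{n+1}\le C\mathcal E_n+M^C\mathfrak d$. There are at most $CM^2$ steps.
\end{proof}

Lemma~\ref{lem:glob} allows $R$ to grow only like a power of $1/\eps$. Beyond that range a crude energy estimate is sufficient.

\begin{lemma}\label{lem:far}
In the situation of Lemma~\ref{lem:glob}, suppose that $\eps^{-3}\le R\le2\eps^{-3}$ and that $\|z(t)\|_{1/10,\rho}+\|z'(t)\|_{1/10,\rho}\le\eps^{-1}$ on $[0,T_0]$. Then on $[0,T_0]$,
\[
\big\|w\big(v-Z-2\Re(\e(Y+\phi_R))\big)\big\|_{L^2}+\big\|w\big(B_\delta-z_\delta-Y'-\phi_R'\big)\big\|_{L^2}\le\eps .
\]
\end{lemma}

\begin{proof}
We use that $c_1+|c_2|\le C/\eps$, see Section~\ref{sec:gauss}. Write $\phi=\phi_R$ and $U=Y+\phi$. The function $\tilde v=Z+2\Re(\e U)$ solves \eqref{e:v} with the additional force $2\Re(\e P(\cF_R-\cF)(\phi))$, where
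\begin{align*}
(\cF-\cF_R)(\phi)={}&((1-\chi)U)\prec V-c_2(1-\chi^2)JU\\
&+(1-\chi)\big(V\phi-\phi\prec V+g_2[\phi^2]+g_1\phi+g_0\big).
\end{align*}
By hypothesis $\|V\|_{1/10,\rho^2}$ and $\|g_i\|_{0,\rho^3}$ are at most $\eps^{-C}$. By Lemmas~\ref{lem:step} and~\ref{lem:glob}, $\|\phi(t)\|_0\le\eps^{-C}t^{-0.3}$. Every term contains a factor vanishing for $|x|\le R$, and $P$ is bounded in the weighted supremum norms.

The additional force is therefore at most $\eps^{-C}t^{-0.6}e^{-\sqrt R}$ in $\|\cdot\|_{0,w\langle x\rangle^d}$, and hence in $L^2(w^2\mathrm dx)$. The initial error $2\Re(\e P((1-\chi)\phi_{\rm in}))$ is at most $\eps^{-C}e^{-\sqrt R}$ for the same reason.

We test the equation for $v-\tilde v$ with $w^2(v-\tilde v)$. The cubic terms have a good sign, so \eqref{e:coer} and Gronwall's lemma give
\[
\|w(v-\tilde v)\|_{L^2}\le\eps^{-C}\exp\big(C\eps^{-1}-\eps^{-3/2}\big).
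\]
The argument for $B_\delta$ is identical.
\end{proof}

\section{Main Results}\label{sec:main}

We first compare the stochastic data, and then the solutions.

\subsection{Approximation result for the stochastic data}

The following theorem extends the comparison of stochastic convolutions in \cite{BB16} to higher dimensions and to their renormalised products.

\begin{thm}\label{thm:data}
Let $s>d/2-1$. There is $\beta_0>0$ such that for all $\gamma\in(0,1]$ and $p\ge1$, uniformly in $\eps$ and $\delta\in[\eps/2,\eps]$,
\[
\E\|\X-\X'\|^p+\E\sup_{0\le t\le T_0}\|Jz-z_\delta\|_{-s,\rho}^p\le C\eps^{\beta_0p},\qquad\E\|\X\|^p+\E\|\X'\|^p\le C .
\]
\end{thm}

\begin{proof}
Let $\tau$ be a component of the data. Lemmas~\ref{lem:G1} and~\ref{lem:G2} give three bounds in $L^2(\Omega)$ for an increment of $\Delta_j(\tau-\tau')$ over a time $r\le1$. Up to powers of $|\log\eps|$, they are
\[
2^{-j\alpha_\tau},\qquad2^{Cj}\eps^c,\qquad\eps^{-C}r^{1/16}.
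\]
We take a geometric mean, with a small exponent on the second bound and a much smaller one on the third. This gives
\[
C\eps^{\beta_0}\,2^{-j(\alpha_\tau-0.005)}\,r^{\theta}
\]
for some $\beta_0,\theta>0$. Without the factor $r^\theta$, the same bound holds for $\Delta_j(\tau-\tau')$ itself.

All these variables lie in Wiener chaoses of order at most five, so by hypercontractivity the bounds hold in every $L^p(\Omega)$. For large $p$ we integrate against $\rho^p$, and apply Bernstein's inequality in space and Kolmogorov's criterion in time. This bounds the moments of $\sup_t\|\tau-\tau'\|_{\alpha_\tau-0.01,\rho}$. The H\"older norm of $Y-Y'$ in time and the norm of $Jz-z_\delta$ are treated in the same way, starting from \eqref{e:extra}.

Applying the result with $\delta=\eps$ and $\delta=\eps/2$, we see that the data $\X'$ at two consecutive dyadic scales differ by $\cO(\eps^{\beta_0})$ in $L^p(\Omega)$. At scales of order one they are bounded by Lemma~\ref{lem:G1}. Summing over the scales gives the uniform bounds.
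\end{proof}

\subsection{Full approximation}

Recall that $v$ is the solution of \eqref{e:SH} in the slow variables, divided by $\eps$. The parameter $\nu_\eps$ is given by \eqref{e:const}, and the initial value is $u(0,x)=\eps A_0(\eps x)e^{ix_1}+c.c.$ The stochastic convolutions of the two equations are $Z$ and $z_0$.

\begin{thm}[Approximation]\label{thm:main}
Let Assumption~\ref{a:main} hold, and let $s>d/2-1$.
\begin{enumerate}
\item[(a)] As $\delta\to0$, the solutions $B_\delta$ of \eqref{e:B} converge in probability in the space $C((0,\infty);H^{-s}_{\rm loc}(\R^d))$. Their limit $A$ satisfies $A-z_0\in C((0,\infty);L^2_{\rm loc}(\R^d))$.
\item[(b)] There is $\beta>0$ with the following property. For all $0<T_1<T_0$, $\varphi\in C_c^\infty(\R^d)$ and $p>0$ there is $C>0$ such that, for small $\eps$ and with probability at least $1-C|\log\eps|^{-p}$,
\begin{align}
\sup_{[T_1,T_0]}\big\|\varphi\,\big(e^{-ix_1/\eps}v-A\big)\big\|_{H^{-s}}&\le\eps^\beta,\label{e:main1}\\
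\sup_{[T_1,T_0]}\big\|\varphi\,\big(v-Z-[(A-z_0)e^{ix_1/\eps}+c.c.]\big)\big\|_{L^2}&\le\eps^\beta .\label{e:main2}
\end{align}
\end{enumerate}
\end{thm}

The limit $A$ does not depend on $\vartheta$. The range of $s$ is optimal, since $z_0$ does not take values in $H^{1-d/2}_{\rm loc}$. Part (a) is included to make the statement self-contained. The new assertion is (b).

\begin{proof}
We fix $\gamma=1/(20C_0)$ and $\bar s\in(d/2-1,s)$, and put $R_0=|\log\eps|^3$. Let $\beta_0$ be the exponent of Theorem~\ref{thm:data} for $\bar s$, and let $\delta\in[\eps/2,\eps]$. Consider the event on which
\[
\|\X\|+\|\X'\|\le R_0^\gamma,\qquad\|\X-\X'\|+\sup_{t\le T_0}\|Jz-z_\delta\|_{-\bar s,\rho}\le\eps^{\beta_0/2},
\]
and $z,z'$ satisfy the hypothesis of Lemma~\ref{lem:far}. By Theorem~\ref{thm:data}, \eqref{e:crude} and Chebyshev's inequality, its complement has probability $\cO(|\log\eps|^{-p})$ for every $p$. We work on this event, and $\beta>0$ may decrease from line to line.

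Let $R_1$ be the first of the radii $R=2^nR_0$ that exceeds $\eps^{-3}$. For each of these radii up to $R_1$, the choice
\[
N=(2R)^\gamma,\qquad M=N^{C_0}=(2R)^{1/20}
\]
satisfies all hypotheses of Section~\ref{sec:det}, and $h\le T_1$. Summing \eqref{e:stab1}, we get on $[T_1,T_0]$
\begin{equation}\label{e:tele}
\|\phi_{R_1}-\phi_{R_0}\|_{0,w}+\|\phi'_{R_1}-\phi'_{R_0}\|_{0,w}\le2\sum_{R=2^nR_0}e^{CR^{1/10}-R^{1/2}}\le\eps .
\end{equation}
We compare the two systems only at the radius $R_0$. There \eqref{e:stab2} gives
\[
\|\phi_{R_0}-\phi'_{R_0}\|_{0,w}\le e^{C|\log\eps|^{3/10}}\big(\eps^{0.01}+\eps^{\beta_0/2}\big)\le\eps^\beta .
\]
Put $U=Y+\phi_{R_0}$, which does not depend on $\delta$. Lemma~\ref{lem:far} at the radius $R_1$, combined with \eqref{e:tele} and the last bound, shows that on $[T_1,T_0]$
\begin{equation}\label{e:both}
\|\varphi(v-Z-2\Re(\e U))\|_{L^2}+\|\varphi(B_\delta-z_\delta-U)\|_{L^2}+\|\varphi(Jz-z_\delta)\|_{H^{-s}}\le\eps^\beta .
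\end{equation}

Now use \eqref{e:both} for two values of $\delta\in[\eps/2,\eps]$. The corresponding functions $\varphi(B_\delta-z_\delta)$ differ by at most $2\eps^\beta$ in $C([T_1,T_0];L^2)$, and the functions $\varphi z_\delta$ by at most $2\eps^\beta$ in $C([T_1,T_0];H^{-s})$. Along the scales $2^{-n}\eps$ these errors sum to $\cO(\eps^\beta)$, and the exceptional probabilities sum to $\cO(|\log\eps|^{1-p})$.

This proves (a). It also shows that \eqref{e:both} holds with $(A,z_0)$ in place of $(B_\delta,z_\delta)$, which gives \eqref{e:main2}.

Finally,
\[
\eb\big(Z+2\Re(\e U)\big)=Jz+U+\eb^2\bar U ,
\]
so for \eqref{e:main1} it remains to bound the last term. By Lemma~\ref{lem:step}, $\|\varphi U\|_{0.49}\le|\log\eps|^C$ on $[T_1,T_0]$. For $0<a<\min\{s,0.49\}$, Lemma~\ref{lem:para} then gives
\[
\|\varphi\,\eb^2\bar U\|_{H^{-s}}\le C\|\eb^2\|_{-a}\|\varphi\bar U\|_{0.49}\le C\eps^a|\log\eps|^C.\qedhere
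\]
\end{proof}

\begin{remark}
We have not optimised $\beta$ or the exceptional probability. The proof uses that the critical wave vectors are isolated, so it says nothing about the isotropic equation.
\end{remark}

\section{Error estimates for the Green's functions}\label{sec:ker}

We identify a convolution operator with its kernel, and write $\|H\|_*=\int e^{4|x|^{1/2}}|H(x)|\d x$.

\begin{proof}[Proof of Lemma~\ref{lem:ker}]
It suffices to show that, for every $n$,
\begin{equation}\label{e:block}
\|H_t\|_*\le C,\qquad\|(1+2^{j/2}|x|)\Delta_jH_t\|_*\le C_n(1+t4^j)^{-n},
\end{equation}
with the extra factor $\min\{1,\eps/\sqrt t\}$ for $H_t-H_t'$. Indeed, \eqref{e:smooth} then follows block by block. For \eqref{e:comm}, let $f_j=\sum_{i<j-1}\Delta_if$. The term $H_t(f_j\Delta_jg)-f_jH_t\Delta_jg$ has spectrum in an annulus of size $2^j$, and only blocks of $H_t$ with index $j+\cO(1)$ contribute to it. By the H\"older continuity of $f_j$ it is at most
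\[
C\,2^{-0.245j}\,2^{1.01j}(1+t4^j)^{-n}\|f\|_{0.49}\|g\|_{-1.01}.
\]
Since $1.02+1.01-0.245<1.8$, this gives \eqref{e:comm}.

By Bernstein's inequality, \eqref{e:block} in turn follows from
\begin{equation}\label{e:der}
\big\||x|^l\nabla^nH_t\big\|_*\le C_nt^{l/4-n/2},\qquad l=0,1,\quad n\ge0 .
\end{equation}
This is clear for the heat kernel. We give the argument for $K_t$. The one for $S_t$ is the same.

\emph{Case $t\ge\eps^2$.} Put $r=\eps/\sqrt t\in(0,1]$ and $\zeta=\sqrt t\,k$. The symbol of $K_t$ is $e^{-t}F_r(\zeta)$, where
\[
F_r(\zeta)=\fp(e_1+r\zeta)e^{-q_r(\zeta)},\qquad q_r(\zeta)=\big(2\zeta_1+r\zeta_1^2+r\vartheta|\zeta_\perp|^2\big)^2+4|\zeta_\perp|^2 .
\]
The symbol of $K'_t$ is $e^{-t}F_0(\zeta)$.

On the support of $F_r$ we have $q_r\ge c|\zeta|^2$. A complex shift $y$ with $|y|\le1$ changes the expression in parentheses by $\cO(|y|\langle\zeta\rangle)$. Hence $\Re q_r(\zeta+y)\ge\frac12q_r(\zeta)-C$ for $|y|$ below a fixed constant. Cauchy's estimates and Leibniz' rule give
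\[
|\partial_\zeta^\alpha\partial_r^lF_r(\zeta)|\le C^{|\alpha|+1}\alpha!^{3/2}e^{-c|\zeta|^2},\qquad l\le2,\quad r\in[0,1].
\]
So the inverse Fourier transforms of $F_r$ and $(F_r-F_0)/r$, and each of their derivatives, are $\cO(e^{-c|x|^{2/3}})$. Undoing the scaling proves \eqref{e:der} for $K_t$, and with the factor $r$ for $K_t-K_t'$. The operator $t\partial_t$ acts on $F_r$ as $\frac12(\zeta\cdot\nabla_\zeta-r\partial_r)$, so the time derivatives are covered too.

\emph{Case $t\le\eps^2$.} No gain is claimed for the difference here. Put $r=t/\eps^2\le1$, and split $\fp=\frac12+(\fp-\frac12)$.

The second part contributes a compactly supported Gevrey function of $\eps k$, uniformly in $r$. Its kernel lives on the scale $\eps$ and has only blocks with $2^j\le C/\eps$. For these blocks $t4^j\le C$, and \eqref{e:block} follows directly.

For the first part we put $\zeta_1=\eps r^{1/4}k_1$. We put $\zeta_\perp=\eps r^{1/4}k_\perp$ if $\vartheta>0$, and $\zeta_\perp=\sqrt t\,k_\perp$ if $\vartheta=0$. Then
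\[
t\lambda=t+\big(2r^{1/4}\zeta_1+\zeta_1^2+\vartheta|\zeta_\perp|^2\big)^2+4\kappa|\zeta_\perp|^2 ,
\]
with $\kappa=r^{1/2}$ and $\kappa=1$, respectively. This polynomial has bounded coefficients, and its real part is at least $c|\zeta|^2-C$ in a fixed complex strip. The inverse Fourier transforms in $\zeta$ of $e^{-t\lambda}$ and $t\lambda e^{-t\lambda}$ therefore decay exponentially, with all derivatives. Since $t^{1/2}\le\eps r^{1/4}\le t^{1/4}$, we obtain \eqref{e:der}.
\end{proof}

We also need pointwise bounds on the symbols, for all $t>0$. The function $g=2k_1+\eps k_1^2+\eps\vartheta|k_\perp|^2$ satisfies $|\nabla g|^2\le C(1+\eps g)$, and hence $|\nabla\lambda|\le C\lambda^{3/4}$. Together with \eqref{e:lam} this gives
\begin{equation}\label{e:symb}
|\hat K_t|+\langle k\rangle^{1/2}|\nabla\hat K_t|\le Ce^{-ct\langle k\rangle^2},\qquad
|\hat K_t-\hat K_t'|\le C\min\{1,\eps|k|\}\,e^{-ct\langle k\rangle^2}.
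\end{equation}
The first bound also holds for $K'$. Apart from the gradient, both bounds hold for the Fourier kernels that define $z$ and $z'$.

\section{Gaussian estimates}\label{sec:gauss}

It remains to prove the two lemmas used for Theorem~\ref{thm:data}. We expand into Wiener chaoses in Fourier variables, as in \cite{CC18,MWX17}. The oscillating factors shift the frequencies by multiples of $\kc$, so we rely on bounds that are invariant under shifts. Logarithmic losses are harmless, and $\lesssim$ denotes an inequality up to a factor $C|\log\eps|^C$. We write $|F|_2=\sup_{t,x}(\E|F(t,x)|^2)^{1/2}$.

Let $\mu$ be the sum of the spatial spectral densities of $z,\bar z,z',\bar z'$. It is even, and $\mu(k)\le C\langle k\rangle^{-2}$. Its total mass is $\cO(|\log\eps|)$ for $d=2$ and $\cO(1/\eps)$ for $d=3$. Put $\mu_n=\mu^{*n}$, with $\mu_0$ the unit mass at the origin. For all balls of radius $r\ge1$,
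\begin{equation}\label{e:ball}
\mu_n(B(k,r))\lesssim\min\{r,1/\eps\}^n,\qquad n=0,\dots,3 .
\end{equation}
For $d=2$, or for $r\ge1/\eps$, this follows from the total mass. For $d=3$ we use $\mu_1\le C\langle k\rangle^{-2}$, $\mu_2\le C\langle k\rangle^{-1}$, and
\[
\mu_3(k)\le C\sum_{i\ge0}2^{-i}\mu_1(B(k,2^i))\le C|\log\eps| .
\]
We abbreviate $b_i=\min\{2^i,1/\eps\}$, and note that $\sum_i4^{-i}b_i^2\lesssim1$.

\subsection{Bounds up to logarithms}

\begin{lemma}\label{lem:G1}
We have $|c_2|\lesssim1$. Every component $\tau$ of the data satisfies, for time increments $r\le1$,
\[
|\Delta_j\tau|_2\lesssim2^{-j\alpha_\tau},\qquad|\Delta_j(\tau(\cdot+r)-\tau)|_2\le C\eps^{-C}r^{1/16}.
\]
Moreover,
\begin{equation}\label{e:extra}
|\Delta_j(Y(\cdot+r)-Y)|_2\lesssim r^{1/6}2^{-j/6},\qquad|\Delta_jJz|_2\lesssim2^{j(d/2-1)}.
\end{equation}
The same bounds hold for the primed system.
\end{lemma}

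\begin{proof}
Let $\Theta$ be a monomial of degree $n$. Its spectral density is bounded by a translate of $C\mu_n$. By \eqref{e:ball}, \eqref{e:symb} and Minkowski's inequality in time,
\[
|\Delta_j\Theta|_2\lesssim2^{jn/2},\qquad|\Delta_j\cI\Theta|_2\lesssim2^{j(n/2-2)}.
\]
This covers $Jz$, $W_1$, $V$, $Y$ and $Q$. For $d=2$ the bound on $Jz$ in \eqref{e:extra} follows from the total mass of $\mu$.

For the increments of $Y$ we use $Y(t+r)-Y(t)=(e^{-r\lambda(D)}-1)Y(t)+\int_0^rK_sW_3(t+r-s)\d s$. Its spectral density is at most $C\min\{r,\langle k\rangle^{-2}\}^2$ times that of $W_3$. The $j$-th block is thus $\lesssim2^{3j/2}\min\{r,4^{-j}\}\le r^{1/6}2^{-j/6}$.

Up to complex conjugation, the resonant products are linear combinations of the series
\[
\sum_i\tilde\Delta_i\tilde\Theta\cdot\Delta_i\cI\Theta .
\]
Here $\Theta$ and $\tilde\Theta$ are monomials with prefactors $\e^m,\e^{\tilde m}$ and degrees $(n,\tilde n)\in\{(3,1),(2,2),(3,2)\}$. By Wick's product formula, the $i$-th term is a sum of terms $\Pi_i^l$ with $l\le\tilde n$ contractions.

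Let $k$ and $\tilde k$ be the total frequencies of the uncontracted factors of $\Theta$ and $\tilde\Theta$. For a fixed time lag $s$ in $\cI$, the contractions produce the multiplier
\begin{equation}\label{e:mult}
\int(\varrho_i\hat K_s)(k+\ell+m\kc)\,\tilde\varrho_i(\tilde k-\ell+\tilde m\kc)\,\mu_{l,s}(\mathrm d\ell),\qquad|\mu_{l,s}|\le C\mu_l .
\end{equation}
Its modulus is at most $Ce^{-cs4^i}\mu_l(B(\tilde k+\tilde m\kc,C2^i))$. The It\^o isometry and Minkowski's inequality in $s$ give
\[
|\Delta_j\Pi_i^l|_2^2\le C2^{-4i}\iint_{|k+\tilde k+(m+\tilde m)\kc|\le C2^j}\mu_l\big(B(\tilde k+\tilde m\kc,C2^i)\big)^2\,\mu_{n-l}(\mathrm dk)\,\mu_{\tilde n-l}(\mathrm d\tilde k).
\]
We apply \eqref{e:ball} to the integral in $k$ and to one of the two factors $\mu_l(B)$. The other factor integrates in $\tilde k$ to $\mu_{\tilde n}(B(\tilde m\kc,C2^i))$. Thus
\begin{equation}\label{e:Pi}
|\Delta_j\Pi_i^l|_2^2\lesssim2^{j(n-l)}\,2^{-4i}\,b_i^{\,l+\tilde n}.
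\end{equation}
The left side vanishes unless $i\ge j-C$, and $l+\tilde n\le4$. Summing the square roots over $i$ gives $\lesssim2^{j(n+\tilde n-4)/2}$, which is the required order in all three cases.

The mean $\E[\tilde\Delta_iV\,\Delta_iQ]$ is a polynomial in $\e$ and $\eb$. Let $\Gamma_i$ be its constant coefficient. By \eqref{e:Pi}, $|\Gamma_i|\lesssim4^{-i}b_i^2$. The two paraproducts in $VQ$ have no spectrum at the origin, so \eqref{e:mean} implies
\begin{equation}\label{e:Gamma}
\sum_i\Gamma_i=c_2\,\mathrm{Id}.
\end{equation}
Hence $|c_2|\lesssim1$, and the counterterms in $\Xi_2$ and $\Xi_3$ satisfy the stated bounds as well.

Finally, the crude bound on time increments holds for monomials by \eqref{e:crude} and hypercontractivity. It passes to the other components by H\"older's inequality. The sums over $i$ converge because $\Delta_i\cI$ gains a factor $4^{-i}$.
\end{proof}

\subsection{Convergence at fixed frequency}

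\begin{lemma}\label{lem:G2}
There are $c,C>0$ such that every component satisfies $|\Delta_j(\tau-\tau')|_2\lesssim2^{Cj}\eps^c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G1} we may assume that $2^j\le\eps^{-1/2}$.

\emph{Step 1: the components $Jz,W_1,V,Y,Q$.} In the $j$-th block of an oscillating monomial, one of the factors has frequency at least $c/\eps$. The difference of a non-oscillating monomial and its primed version is a sum of Wick products, each containing a factor $z-z'$ or its conjugate. In both cases \eqref{e:symb} shows that the Fourier kernel of one factor is bounded by
\[
C\min\{1,\eps|k|\}\,e^{-ct\langle k\rangle^2},
\]
and those of the others by $Ce^{-ct\langle k\rangle^2}$.

Put $\tilde\mu(k)=\min\{1,\eps|k|\}^2\langle k\rangle^{-2}$. In degree one the spectral density is at most $C\tilde\mu\le C\eps^2$. In degree two it is at most
\[
C\|\tilde\mu\|_{L^2}\|\langle k\rangle^{-2}\|_{L^2}\le C\eps^{1/2}.
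\]
Degree three occurs only under $\cI$. There the two time integrals in the variance give an additional $\langle k\rangle^{-2}$ for the distinguished factor, so the density is at most
\[
C\|\langle k\rangle^{-2}\|_{L^2}^2\int\tilde\mu(k)\langle k\rangle^{-2}\d k\le C\eps .
\]
Replacing $\cI$ by $\cI'$ costs $\lesssim2^{Cj}\eps$, by \eqref{e:symb}. This proves the claim for these components, with $c=1/4$.

\emph{Step 2: low frequencies in the resonant products.} We have $\Delta_j(J-\mathrm{Id})=0$, and $\Delta_j(Jz-z)$ was bounded in Step~1. Since $|c_2|\lesssim1$, we may replace $J$ by $\mathrm{Id}$ in the counterterms. By \eqref{e:Gamma} we then have to consider the three series with terms
\[
\tilde\Delta_iW_1\,\Delta_iY,\qquad\tilde\Delta_iV\,\Delta_iQ-\Gamma_i,\qquad\tilde\Delta_iV\,\Delta_iY-\Gamma_iz .
\]
Fix $I$ with $2^I\le\eps^{-1/4}$. For $i\le I$ the product $\tilde\Delta_iV\Delta_iQ$ has no spectrum at nonzero multiples of $\kc$, so $\Gamma_i$ is its mean. By Step~1, Lemma~\ref{lem:G1} and hypercontractivity, the sums over $i\le I$ differ from their primed versions, in the $j$-th block, by
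\begin{equation}\label{e:head}
\lesssim2^{Cj}2^{CI}\eps^{1/4}.
\end{equation}

\emph{Step 3: high frequencies.} We show, separately for each system, that the $j$-th blocks of the sums over $i>I$ are
\begin{equation}\label{e:tail}
\lesssim2^{Cj}\big(2^{-I/2}+\eps\big).
\end{equation}
For the terms with $l+\tilde n\le3$ this follows from \eqref{e:Pi}. Only the double contractions remain.

Choosing one of the three factors in $W_3$ to stay uncontracted leaves $V$ applied to $z$. Hence the double contraction of $\tilde\Delta_iV\Delta_iY$ arises from $\E[\tilde\Delta_iV\Delta_i\cI(Vy)]$ by replacing the constant $y$ with the field $z$ under $\cI$. More explicitly, the two are the same linear combination of the terms
\[
\e^{m+\tilde m}\int_0^\infty h_i(s,D)z^\pm(t-s)\d s\qquad\text{and}\qquad\e^{m+\tilde m}\int_0^\infty h_i(s,0)\,y^\pm\d s ,
\]
respectively. Here $\pm$ indicates a possible complex conjugation, and $h_i(s,k)$ is the multiplier \eqref{e:mult} with $l=2$ and $\tilde k=0$, possibly with $\hat K_s$ reflected. By \eqref{e:symb} and \eqref{e:ball},
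\[
|h_i(s,k)|+2^{i/2}|\nabla_kh_i(s,k)|\lesssim b_i^2e^{-cs4^i}.
\]

Suppose that $m+\tilde m\ne0$. Then $\Delta_j$ annihilates the second term. In the first it selects frequencies of $z$ of size at least $c/\eps$, where $\mu\le C\eps^2$. The sum over $i$ is $\lesssim2^{Cj}\eps$.

The terms of the second kind with $m+\tilde m=0$ add up to $\Gamma_iy$. They therefore cancel exactly in $\Xi_2$. In $\Xi_3$ we are left with
\[
\int_0^\infty\Big[\big(h_i(s,D)-h_i(s,0)\big)z^\pm(t-s)+h_i(s,0)\big(z^\pm(t-s)-z^\pm(t)\big)\Big]\d s .
\]
The spectral density of $z(t-s)-z(t)$ is at most $Cs$. The $j$-th block of this expression is thus
\[
\lesssim2^{Cj}\int_0^\infty4^ie^{-cs4^i}\big(2^{-i/2}+\sqrt s\big)\d s\lesssim2^{Cj}2^{-i/2}.
\]
This proves \eqref{e:tail}. We combine it with \eqref{e:head}, and choose for $2^I$ a sufficiently small power of $1/\eps$.
\end{proof}

\begin{thebibliography}{99}

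\bibitem{BB16}
L.~A.~Bianchi and D.~Bl\"omker.
Modulation equation for SPDEs in unbounded domains with space-time white noise -- linear theory.
\emph{Stochastic Process. Appl.}, 126:3171--3201, 2016.

\bibitem{BBS19}
L.~A.~Bianchi, D.~Bl\"omker, and G.~Schneider.
Modulation equation and SPDEs on unbounded domains.
\emph{Comm. Math. Phys.}, 371:19--54, 2019.

\bibitem{BHP05}
D.~Bl\"omker, M.~Hairer, and G.~A.~Pavliotis.
Modulation equations: stochastic bifurcation in large domains.
\emph{Comm. Math. Phys.}, 258:479--512, 2005.

\bibitem{CC18}
R.~Catellier and K.~Chouk.
Paracontrolled distributions and the 3-dimensional stochastic quantization equation.
\emph{Ann. Probab.}, 46:2621--2679, 2018.

\bibitem{CG25}
I.~Chevyrev and M.~Gubinelli.
Large field problem in coercive singular PDEs.
Preprint, 2025.

\bibitem{CE90}
P.~Collet and J.-P.~Eckmann.
The time dependent amplitude equation for the Swift--Hohenberg problem.
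\emph{Comm. Math. Phys.}, 132:139--153, 1990.

\bibitem{DPD03}
G.~Da~Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations.
\emph{Ann. Probab.}, 31:1900--1916, 2003.

\bibitem{DHYZ}
P.~Duch, M.~Hairer, J.~Yi, and W.~Zhao.
Ergodicity of infinite volume $\Phi^4_3$ at high temperature.
Preprint, 2025.

\bibitem{FGST}
R.~Fukuizumi, Y.~Gao, G.~Schneider, and M.~Takahashi.
Pattern formation in 2d stochastic anisotropic Swift--Hohenberg equation.
arXiv:2212.00976, 2022.

\bibitem{FG19}
M.~Furlan and M.~Gubinelli.
Weak universality for a class of 3d stochastic reaction-diffusion models.
\emph{Probab. Theory Related Fields}, 173:1099--1164, 2019.

\bibitem{Gra74}
R.~Graham.
Hydrodynamic fluctuations near the convection instability.
\emph{Phys. Rev. A}, 10:1762--1784, 1974.

\bibitem{GH19}
M.~Gubinelli and M.~Hofmanov\'a.
Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space.
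\emph{Comm. Math. Phys.}, 368:1201--1266, 2019.

\bibitem{GIP15}
M.~Gubinelli, P.~Imkeller, and N.~Perkowski.
Paracontrolled distributions and singular PDEs.
\emph{Forum Math. Pi}, 3:e6, 2015.

\bibitem{Hai14}
M.~Hairer.
A theory of regularity structures.
\emph{Invent. Math.}, 198:269--504, 2014.

\bibitem{HRW12}
M.~Hairer, M.~D.~Ryser, and H.~Weber.
Triviality of the 2D stochastic Allen--Cahn equation.
\emph{Electron. J. Probab.}, 17, 2012.

\bibitem{HX18}
M.~Hairer and W.~Xu.
Large-scale behavior of three-dimensional continuous phase coexistence models.
\emph{Comm. Pure Appl. Math.}, 71:688--746, 2018.

\bibitem{HIN17}
M.~Hoshino, Y.~Inahama, and N.~Naganuma.
Stochastic complex Ginzburg--Landau equation with space-time white noise.
\emph{Electron. J. Probab.}, 22, 2017.

\bibitem{KSM92}
P.~Kirrmann, G.~Schneider, and A.~Mielke.
The validity of modulation equations for extended systems with cubic nonlinearities.
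\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 122:85--91, 1992.

\bibitem{Lio69}
J.-L.~Lions.
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}.
Dunod, Paris, 1969.

\bibitem{LS26}
A.~Logioti and G.~Schneider.
Validity of the stochastic Ginzburg--Landau approximation in higher space dimensions -- a Wiener algebra approach.
arXiv:2601.18406, 2026.

\bibitem{MP19}
J.~Martin and N.~Perkowski.
Paracontrolled distributions on Bravais lattices and weak universality of the 2d parabolic Anderson model.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:2058--2110, 2019.

\bibitem{MoW20}
A.~Moinat and H.~Weber.
Space-time localisation for the dynamic $\Phi^4_3$ model.
\emph{Comm. Pure Appl. Math.}, 73:2519--2555, 2020.

\bibitem{MW17a}
J.-C.~Mourrat and H.~Weber.
Global well-posedness of the dynamic $\Phi^4$ model in the plane.
\emph{Ann. Probab.}, 45:2398--2476, 2017.

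\bibitem{MW17b}
J.-C.~Mourrat and H.~Weber.
The dynamic $\Phi^4_3$ model comes down from infinity.
\emph{Comm. Math. Phys.}, 356:673--753, 2017.

\bibitem{MWX17}
J.-C.~Mourrat, H.~Weber, and W.~Xu.
Construction of $\Phi^4_3$ diagrams for pedestrians.
In \emph{From Particle Systems to Partial Differential Equations}, pages 1--46. Springer, 2017.

\end{thebibliography}

\end{document}
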